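# Diffusion with an arbitrarily switching Hurst exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the behaviour of incremental multifractional Brownian motion (IMFBM) when its Hurst exponent and diffusivity change irregularly or infinitely often. For finitely many states and any measurable switching schedule, the mean squared displacement is comparable to a sum of positive geometric terms, with constants independent of the schedule. This gives a necessary and sufficient condition for the process to exist. For general parameter functions, finite variance alone implies continuous trajectories and fixes their fractal dimension. For stationary ergodic parameters we obtain the long-time scaling limit and the anomalous exponent in almost every environment. Stationary switching among finitely many states always destroys subdiffusion, whereas any Lipschitz periodic Hurst exponent below 1/2 can be compensated by a diffusivity that preserves it.

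## 1. Introduction and background

In Einstein's theory of Brownian motion the mean squared displacement (MSD) grows linearly in time [1]. Tracers in cells and crowded fluids often follow a power law $Dt^{2H}$ instead [2]. The standard Gaussian model for this is fractional Brownian motion (FBM) $B_H$ [3], whose increments have the covariance

$$DC_H|t-s|^{2H-2},\qquad C_H=H(2H-1).$$

The motion is subdiffusive for $H<1/2$ and superdiffusive for $H>1/2$.

A changing environment calls for time-dependent parameters $\mathcal H_t,\mathcal D_t$, which we call a protocol. Classical multifractional models [4,5] insert the current exponent into the position, so their trajectories jump when $\mathcal H$ does. Ślęzak and Metzler [6] inserted it into the increments. They obtained the MSD and covariance of the resulting IMFBM for finitely many switches, and stated its local fractal dimension for smooth protocols. With constant diffusivity this is the integrated fractional white noise of Sly [7], who studied it for Hölder continuous $\mathcal H$.

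These results do not cover environments that keep changing. After $n$ switches the MSD formula of [6] has of order $n^2$ terms of both signs, and its size is not apparent. For rough protocols the process need not exist at all. Random protocols are proposed in [6] but not analysed.

The closest long-time results concern constant $H$. Wang, Seno, Sokolov, Chechkin and Metzler [8] computed the ensemble-averaged MSD for specific random diffusivities and found a crossover from subdiffusion to normal diffusion; see also [9]. Changing exponents have been treated in processes with other memory structures [10–13]. In the almost periodic time series of [13], for example, the mean memory parameter sets the scaling.

Section 2 treats existence and trajectories for measurable protocols. Section 3 contains the main result, a two-sided MSD law for arbitrary switching. Section 4 gives the long-time limits, and section 5 compares the results with earlier work. All proofs are in the Supplementary material.

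## 2. Definition and existence of the model

Throughout, the protocol is measurable and takes values in a compact subset of $(0,1)\times(0,\infty)$. IMFBM is defined by $B_{\mathcal H}(0)=0$ and [6]

$$\mathrm dB_{\mathcal H}(t)=\frac{\sqrt{\mathcal D_t}}{\gamma_{\mathcal H_t}}\int_{-\infty}^\infty\frac{\mathrm i\omega\,\mathrm e^{\mathrm i\omega t}}{|\omega|^{\mathcal H_t+1/2}}\,\mathrm dt\,\mathrm dZ(\omega),\qquad \gamma_H^2=\frac{2\pi}{\sin(\pi H)\Gamma(2H+1)},\tag{1}$$

where $\mathrm dZ$ is complex Gaussian white noise. Put $\alpha_t=1/2-\mathcal H_t$ and $a_t=\sqrt{2\pi\mathcal D_t}/\gamma_{\mathcal H_t}$. For a bounded set $A$ of times, let $K_A$ be the distribution with Fourier transform

$$\hat K_A(\omega)=\int_A a_y|\omega|^{\alpha_y}\mathrm e^{-\mathrm i\omega y}\,\mathrm dy.\tag{2}$$

By Plancherel's theorem the displacement over an interval $I$ has variance $\|K_I\|^2$. Here $\|\cdot\|$ is the $L^2(\mathbb R)$ norm, which may be infinite. We say that IMFBM *exists* on $[0,T]$ if $K_{[0,t]}\in L^2$ for all $t\le T$. It then has the law of $\int K_{[0,t]}\,\mathrm dW$, with $W$ a two-sided Brownian motion. Angle brackets denote averages over the noise.

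**Theorem 1.** Let $H_-$ be the essential infimum of $\mathcal H$ on $[0,T]$.

(a) If the MSD is finite at time $T$, then IMFBM exists on $[0,T]$ and has a continuous version. Almost surely its graph has Hausdorff and box dimension $2-H_-$.

(b) Let $\Omega(\tau)=\int_0^{(T-\tau)_+}\big(|\mathcal H_{y+\tau}-\mathcal H_y|^2+|\mathcal D_{y+\tau}-\mathcal D_y|^2\big)\mathrm dy$. The MSD at $T$ is finite if

$$\int_0^1\Omega(\tau)\,\tau^{2H_--2}\ln^2(\mathrm e/\tau)\,\mathrm d\tau<\infty.\tag{3}$$

Condition (3) holds for all protocols of bounded variation, for Hölder protocols of order above $1/2-H_-$, and for every protocol with $H_->1/2$. Applied to shrinking intervals, part (a) gives the local dimension $2-\mathcal H_t$ at each continuity point of $\mathcal H$. No smoothness is needed.

## 3. Stepwise changes with an arbitrary schedule

Suppose that the protocol takes $N$ distinct values $(H_i,D_i)$, and let $E_i$ be the set of times spent in state $i$. These sets are only assumed to be measurable. For a bounded set $E$ define

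$$V_H(E)=\begin{cases}|C_H|\displaystyle\int_E\int_{\mathbb R\setminus E}|x-y|^{2H-2}\,\mathrm dy\,\mathrm dx,&H<1/2,\\[2mm] |E|,&H=1/2,\\[1mm] C_H\displaystyle\int_E\int_E|x-y|^{2H-2}\,\mathrm dy\,\mathrm dx,&H>1/2.\end{cases}\tag{4}$$

This is the variance of $\int_E\mathrm dB_H$ for FBM with unit diffusivity [14]. For $H<1/2$ it is a fractional perimeter of $E$ [15,16].

**Theorem 2.** There is a constant $c>0$, depending only on the list of states, such that for every schedule and every interval $I=[s,t]$,

$$c\sum_{i=1}^ND_iV_{H_i}(E_i\cap I)\;\le\;\big\langle(B_{\mathcal H}(t)-B_{\mathcal H}(s))^2\big\rangle\;\le\;N\sum_{i=1}^ND_iV_{H_i}(E_i\cap I).\tag{5}$$

In particular, IMFBM exists on $[0,T]$ if and only if $V_{H_i}(E_i\cap[0,T])<\infty$ for each state with $H_i<1/2$.

The sum in (5) is the MSD that the particle would have if each state were driven by an independent FBM. The substance of the theorem is the lower bound. Although correlations between states can be negative, no schedule can use them to reduce the MSD by more than a fixed factor.

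As an example, alternate between two distinct states with $H_1\le H_2<1/2$, and let the $n$th sojourn last $\ell_n=n^\lambda$. In $V_H$, a sojourn contributes at most $\ell_n^{2H}$. Its interaction with the next one contributes at least a constant times $\min(\ell_n,\ell_{n+1})^{2H}$. Hence the MSD after $n$ sojourns is comparable to $\sum_{k\le n}(\ell_k^{2H_1}+\ell_k^{2H_2})$, and for large $t$

$$\langle B_{\mathcal H}(t)^2\rangle\asymp\begin{cases}t^{(1+2\lambda H_2)/(1+\lambda)},&\lambda\ge0,\\ t^{(1+2\lambda H_1)/(1+\lambda)},&-1<\lambda<0.\end{cases}\tag{6}$$

Two subdiffusive states thus generate every exponent above $2H_2$, including superdiffusive ones. For $\lambda<-1$ the switches accumulate at a finite time. The process exists up to and including that time exactly when $2|\lambda|H_1>1$.

## 4. Recurrent changes of Hurst exponent and diffusion coefficient

Now let the protocol be a jointly measurable, stationary and ergodic process on $\mathbb R$, independent of the noise. It may take a continuum of values. Periodic protocols are included by giving them a uniform random phase. We write $\mathbb E$ for the average over protocols and $H_+$ for the essential supremum of $\mathcal H_0$.

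Our only further assumption is $\mathbb E\langle B_{\mathcal H}(1)^2\rangle<\infty$. By the proof of Theorem 1(b), it holds whenever the protocol has mean squared increments $O(\tau)$ at lag $\tau$. This includes finite Markov chains.

**Theorem 3.** The following hold for almost every protocol. The limits in (a) and (b) are in law in $C[0,1]$ as $t\to\infty$, with convergence of covariances.

(a) If $H_+>1/2$, then $t^{-H_+}B_{\mathcal H}(t\,\cdot)$ converges to FBM with exponent $H_+$ and diffusivity

$$\bar D=\Big(\mathbb E\big[\sqrt{\mathcal D_0}\,\mathbf 1_{\{\mathcal H_0=H_+\}}\big]\Big)^2\ge0.$$

(b) If $H_+\le1/2$, then $K_{[-n,n]}$ converges locally in $L^2$ to a stationary function $Y$, and $t^{-1/2}B_{\mathcal H}(t\,\cdot)$ converges to $\sigma W$, where

$$\sigma^2=\mathbb E\int_0^1Y(x)^2\,\mathrm dx<\infty.$$

(c) The exponent $\lim_{t\to\infty}\ln\langle B_{\mathcal H}(t)^2\rangle/\ln t$ exists. It equals $1$ if $H_+\le1/2$ and $\sigma>0$, and $2H_+$ otherwise.

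(d) If $H_+\le 1/2$ and the protocol has finitely many states, at least two of them with positive probability, then $\sigma>0$.

Superdiffusion is therefore set by the largest exponent, however rarely it occurs. Subdiffusion is fragile: by (d), even strictly periodic switching destroys it.

Consider a two-state Markov chain with $H_1,H_2<1/2$, stationary probabilities $p_1,p_2$ and relaxation rate $\kappa$. Then

$$\frac{\sigma^2}{p_1p_2}=\sum_{i=1}^2D_i\Gamma(2H_i+1)\kappa^{1-2H_i}-2c_{H_1,H_2}\sqrt{D_1D_2}\,\Gamma(H_1+H_2+1)\kappa^{1-H_1-H_2},\tag{7}$$

where $c_{H_1,H_2}=\gamma^2_{(H_1+H_2)/2}/(\gamma_{H_1}\gamma_{H_2})$ as in [6]. For $H_1=H_2$ this reduces to the effective diffusivity of [8].

Part (d) fails for continuous changes. Let $\Lambda^\alpha$ be the Fourier multiplier $|\omega|^\alpha$. For $H_+<1/2$, equation (2) shows that $Y=0$ means

$$\int a_y\,(\Lambda^{\alpha_y}\varphi)(y)\,\mathrm dy=0\quad\text{for all }\varphi\in C_c^\infty(\mathbb R).\tag{8}$$

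This is the stationarity equation of the stable-like jump process with local index $\alpha_y$ [17], whose periodic version is studied in [18]. Subdiffusion survives exactly when the amplitude $a$ solves this equation.

**Theorem 4.** Let $\mathcal H$ be Lipschitz and periodic with values in $(0,1/2)$, and let $H_+=\max\mathcal H$. There is a measurable diffusivity $\mathcal D$ with the same period, bounded above and away from zero, for which IMFBM exists and

$$\langle B_{\mathcal H}(t)^2\rangle\le Ct^{2H_+}\quad\text{for }t\ge1.$$

Its MSD exponent is exactly $2H_+$.

## 5. Discussion

The table compares these results with the closest earlier ones.

| | Earlier work | This work |
|---|---|---|
| Existence | Hölder $\mathcal H$ [7]; finitely many switches [6] | condition (3); exact criterion for finitely many states |
| Stepwise MSD | signed sum over pairs of segments [6] | law (5), uniform over all schedules |
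| Fractal dimension | smooth protocols [6] | whenever the process exists |
| Random protocols | constant $H$, specific models, averaged MSD [8,9] | stationary ergodic $\mathcal H$ and $\mathcal D$, limit law in almost every environment |
| Subdiffusion | lost in the examples of [8] | lost under all stationary finite-state switching; restored by tuning for Lipschitz periodic $\mathcal H$ |

For data analysis, equation (6) shows that a fitted long-time exponent may reflect the switching schedule as much as the states. Theorem 3(d) shows that persistent subdiffusion is incompatible with a stationary IMFBM that switches among finitely many states.

We have not found the best constant in (5), decided whether the diffusivity in Theorem 4 is unique up to a factor, or determined the slowly growing or decaying corrections to $t^{2H_+}$ when $\bar D=0$.

---

# Supplementary material

We write $B=B_{\mathcal H}$, $\Delta_\tau f(x)=f(x+\tau)-f(x)$, and $(f,g)$ for the $L^2$ inner product. Positive constants $c,C$ may change from line to line. With $b_\alpha=\Gamma(1+\alpha)\sin(\pi\alpha/2)/\pi$, we use the standard formulas

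$$\Lambda^\alpha f(x)=\begin{cases}b_\alpha\int(f(x)-f(y))|x-y|^{-1-\alpha}\,\mathrm dy,&0<\alpha<1,\\ |b_\alpha|\int f(y)|x-y|^{-1-\alpha}\,\mathrm dy,&-1<\alpha<0,\end{cases}\tag{S1}$$

$$\|\Lambda^\alpha f\|^2=\tfrac12b_{2\alpha}\int\|\Delta_\tau f\|^2|\tau|^{-1-2\alpha}\,\mathrm d\tau,\qquad0<\alpha<1/2.\tag{S2}$$

For constant parameters they give $\|a\Lambda^{1/2-H}\mathbf 1_E\|^2=DV_H(E)$, which equals $D|E|^{2H}$ for an interval.

## S1. Existence and trajectories

The distribution $K_A$ acts on test functions by $\varphi\mapsto\int_Aa_y\Lambda^{\alpha_y}\varphi(y)\,\mathrm dy$. If $\sup\mathcal H<1/2$, this also defines $K_{\mathbb R}$. Away from the closure of $A$,

$$K_A(x)=-\int_AQ(y,x)\,\mathrm dy,\qquad Q(y,x)=a_yb_{\alpha_y}|x-y|^{-1-\alpha_y}.\tag{S3}$$

The sign of $Q(y,x)$ is that of $1/2-\mathcal H_y$.

**Lemma 1.** Let $I\subset J$ be intervals, with $I$ bounded and $K_J$ locally square integrable. In the two cases below,

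$$K_I=\mathbf 1_IK_J+R_I,\qquad R_I(x)=\int_J(\mathbf 1_I(x)-\mathbf 1_I(y))Q(y,x)\,\mathrm dy.\tag{S4}$$

(i) If $J$ is bounded, $0<h<1/2$ and $\mathcal H\ge h$ on $J$, then $\|R_I\|\le C|I|^h$. The constant depends only on $h$, $|J|$ and the parameter range.

(ii) If $J=\mathbb R$ and $H_-\le\mathcal H\le H_+<1/2$, then $\|R_I\|\le C(|I|^{H_-}+|I|^{H_+})$.

*Proof.* In case (i), for $x$ within distance $1$ of $J$ we have $|Q|\le C|x-y|^{h-3/2}$, so $|R_I|\le C|\Lambda^{1/2-h}\mathbf 1_I|$ there. Farther away, $|R_I(x)|\le C|I|\operatorname{dist}(x,J)^{\sup\mathcal H-3/2}$, which is square integrable. In case (ii),

$$|R_I|\le C|\Lambda^{1/2-H_-}\mathbf 1_I|+C|\Lambda^{1/2-H_+}\mathbf 1_I|.$$

This proves both bounds.

Identity (S4) holds outside $I$ by (S3). It holds in the interior of $I$ by (S3) and $K_I=K_J-K_{J\setminus I}$. It remains to exclude a term supported at an endpoint $x_0$.

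Multiply a test function by a smooth cutoff of width $\varepsilon$ around $x_0$, and call the product $\varphi_\varepsilon$. Uniformly in the relevant $\alpha$,

$$|\Lambda^\alpha\varphi_\varepsilon(y)|\le C\varepsilon(\varepsilon+|y-x_0|)^{-1-\alpha}.$$

Hence $K_I(\varphi_\varepsilon)=O(\varepsilon^{1/2})$. The right side of (S4) is in $L^2$, so its pairing with $\varphi_\varepsilon$ also tends to zero. ∎

**Proof of Theorem 1(a).** Take $J=[0,T]$. Lemma 1 gives existence and writes $B(t)$ as the sum of $\int_0^tK_J\,\mathrm dW$ and $\int R_{[0,t]}\,\mathrm dW$. The first term is a Brownian motion with a continuous clock. Since $R_I$ is additive in $I$, the second is Hölder continuous by Kolmogorov's criterion. Doob's inequality and the moment form of that criterion give

$$\langle(\operatorname{osc}_IB)^4\rangle^{1/4}\le C\big(\|\mathbf 1_IK_J\|+|I|^h\big).\tag{S5}$$

*Upper bound on the dimension.* Divide $J$ into $n$ equal intervals $I$. The graph is covered by $C\sum_I(1+n\operatorname{osc}_IB)$ boxes of side $T/n$.

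If $H_-\le1/2$, then by (S5) and Cauchy–Schwarz this number has mean at most $Cn^{2-h}$ for every $h<H_-$. If $H_->1/2$, then (S1) gives

$$0\le K_I\le C\Lambda^{1/2-H_-}\mathbf 1_I+C\Lambda^{1/2-\sup\mathcal H}\mathbf 1_I,$$

so $\|K_I\|\le C|I|^{H_-}$ and the same bound follows. Borel–Cantelli along $n=2^k$ bounds the upper box dimension by $2-H_-$.

*Lower bound.* Fix $h\in(H_-,1)$, with $h<1/2$ if $H_-<1/2$, and let $G=\{y\in J:\mathcal H_y\le h\}$. We claim that $\|K_I\|\ge c\ell^h$ whenever $\ell=|I|$ is small and $|G\cap I|\ge\ell/2$.

- If $H_-<1/2$, take $x$ at a distance between $\ell$ and $2\ell$ from $I$. In (S3), the set $G$ contributes at least $c\ell^{h-1/2}$ to $-K_I(x)$. The terms of the opposite sign are bounded by a constant. Integrating the square over these $x$ proves the claim.
- If $H_-\ge1/2$, then $K_I\ge0$. By (S1) its integral over the tripled interval is at least $c\ell^{h+1/2}$, because $b_\alpha/\alpha$ is bounded below. Cauchy–Schwarz proves the claim.

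By the Lebesgue density theorem and Egorov's theorem, there is a set $G'$ of positive measure such that the claim applies to $[s,t]$ for all $s<t$ in $G'$. For such $s,t$ and $1<d<2-h$, Gaussianity gives

$$\big\langle\big(|t-s|^2+|B(t)-B(s)|^2\big)^{-d/2}\big\rangle\le C|t-s|^{1-d-h}.$$

This is integrable over $G'\times G'$. The energy method [19] gives Hausdorff dimension at least $d$. Let $d\uparrow2-h$ and $h\downarrow H_-$. ∎

**Proof of Theorem 1(b).** Near $\omega=0$, $|\hat K_{[0,T]}|\le C|\omega|^{1/2-\sup\mathcal H}$ is square integrable. For large frequencies put $G_\theta(y)=a_y\mathrm e^{\theta\alpha_y}\mathbf 1_{[0,T]}(y)$, so that $\hat K_{[0,T]}(\omega)=\hat G_{\ln\omega}(\omega)$ for $\omega>0$.

On $2^n\le\omega\le2^{n+1}$, the Sobolev inequality in the variable $\theta$ gives

$$|\hat K_{[0,T]}(\omega)|^2\le C\int_{n\ln2}^{(n+1)\ln2}\big(|\hat G_\theta(\omega)|^2+|\partial_\theta\hat G_\theta(\omega)|^2\big)\,\mathrm d\theta.$$

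For $2^{-n}\le\tau\le2^{1-n}$ we have $|\mathrm e^{\mathrm i\omega\tau}-1|\ge c$. Plancherel's theorem for $\Delta_\tau G_\theta$ and $\Delta_\tau\partial_\theta G_\theta$ therefore yields

$$\int_{2^n}^{2^{n+1}}|\hat K_{[0,T]}|^2\,\mathrm d\omega\le Cn^22^{n(1-2H_-)}(\Omega(\tau)+\tau).$$

Average over $\tau$ and sum over $n\ge1$. The result is at most a constant times one plus the integral (3). ∎

## S2. Arbitrary switching

The obstacle to (5) is cancellation between terms of different order. We exclude it by using the gaps between the finitely many amplitudes.

**Lemma 2.** Let $0<\beta<1/2$, and let $S\subset[0,\infty)$ be a finite set containing $0$. There are $\eta,C>0$, depending only on $\beta$ and $S$, with the following property. Suppose that

- $g$ is $S$-valued with bounded support, and $\Lambda^\beta g\in L^2$;
- $v,v'\in L^2$ and $\|v\|_\infty\le\eta$;
- $\Lambda^\beta(g+v)\le\Psi$ almost everywhere, for some $\Psi\in L^2$.

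Then $\|\Lambda^\beta g\|\le C\|\Psi\|$.

*Proof.* Put $u=\Lambda^\beta g$, and let $d$ be the smallest gap in $S$. Since $\|\Delta_\tau g\|_1\le\|\Delta_\tau g\|^2/d$, equation (S2) shows that the integral (S1) for $u$ converges absolutely in $L^1$.

*Step 1: $\|u\|\le C\|u_+\|$.* First let $g=\mathbf 1_E$, and let $q_r(x)$ be the fraction of $[x-r,x+r]$ outside $E$. For $x\in E$, (S1) gives

$$u(x)=C\int_0^\infty q_r(x)r^{-1-\beta}\,\mathrm dr,\qquad u(x)\ge c\,r^{-\beta}q_r(x)\quad\text{for every }r.$$

Therefore

$$\int_0^\infty q_r(x)^2r^{-1-2\beta}\,\mathrm dr\le Cu(x)^2,\qquad x\in E.\tag{S6}$$

Let $z_r(x)=\big(|E\cap[x,x+r]|-|E\cap[x-r,x]|\big)/r$. By Plancherel's theorem,

$$\|u\|^2=C\int_0^\infty\|z_r\|^2r^{-1-2\beta}\,\mathrm dr.$$

Also $z_r^2\le4\min(q_r,1-q_r)^2\le8(1-q_r)q_r^2$. The factor $1-q_r$ is the local average of $\mathbf 1_E$, and $q_r(x)\le2q_{2r}(y)$ when $|x-y|\le r$. Fubini's theorem gives $\|z_r\|^2\le32\int_Eq_{2r}^2$. With (S6) we obtain

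$$\|u\|^2\le C\int_Eu^2.\tag{S7}$$

In general, write $g=\sum_ls_l\mathbf 1_{A_l}$ with nested level sets $A_1\supset A_2\supset\cdots$ and $s_l\ge d$. Each $u_l=\Lambda^\beta\mathbf 1_{A_l}$ lies in $L^2$ by (S2). On $A_l$ we have $u_k\ge0$ for all $k\le l$, and so

$$0\le s_lu_l\le u_++\sum_{k>l}s_k|u_k|\quad\text{on }A_l.$$

Apply (S7) to the levels in turn, from the highest downwards. This gives $\|u_l\|\le C\|u_+\|$ for all $l$, and Step 1 follows.

*Step 2: $|(\Lambda^\beta v,u_+)|\le C\|v\|_\infty\|u\|^2$.* By (S1), moving the difference from $v$ to $u_+$ bounds the left side by

$$C\|v\|_\infty\int\|\Delta_\tau u_+\|_1|\tau|^{-1-\beta}\,\mathrm d\tau.$$

Now $|\Delta_\tau u_+|\le|\Delta_\tau u|$ and $\|\Delta_\tau\Delta_{\tau'}g\|_1\le2\min(\|\Delta_\tau g\|_1,\|\Delta_{\tau'}g\|_1)$. Using (S1) for $u$, and symmetry in $\tau$ and $\tau'$, the last integral is at most

$$C\iint_{|\tau'|\le|\tau|}\frac{\|\Delta_{\tau'}g\|_1}{|\tau\tau'|^{1+\beta}}\,\mathrm d\tau\,\mathrm d\tau'\le\frac Cd\int\frac{\|\Delta_{\tau'}g\|^2}{|\tau'|^{1+2\beta}}\,\mathrm d\tau'=C\|u\|^2.$$

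*Step 3.* Test the assumed inequality against $u_+\ge0$. Steps 1 and 2 give

$$c\|u\|^2\le(u,u_+)\le\|\Psi\|\,\|u\|+C\eta\|u\|^2.$$

For small $\eta$ the last term is absorbed into the left side. ∎

**Proof of Theorem 2.** The upper bound follows from $K_I=\sum_ia_i\Lambda^{1/2-H_i}\mathbf 1_{E_i\cap I}$ and Cauchy–Schwarz, where $a_i$ is the amplitude of state $i$.

For the lower bound we may assume $K=K_I\in L^2$. Group together the states with equal Hurst exponent:

$$K=\sum_{j=1}^n\Lambda^{\beta_j}g_j,\qquad\tfrac12>\beta_1>\dots>\beta_m>0\ge\beta_{m+1}>\dots>\beta_n>-\tfrac12.$$

Each $g_j$ has bounded support and takes values in $S=\{0,a_1,\dots,a_N\}$. Let $d$ be the smallest gap in $S$. All constants below depend only on the states.

Fix a smooth, even, compactly supported function $\chi$, with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $P_\varepsilon$ be the Fourier multiplier $\chi(\omega/\varepsilon)$. For $0<\delta<1$ and bounded $g$ of bounded support,

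$$\begin{gathered}\|P_\varepsilon\Lambda^\delta g\|_\infty\le C\varepsilon^\delta\|g\|_\infty,\qquad \|\Delta_\tau P_1\Lambda^\delta g\|_\infty\le C|\tau|\,\|g\|_\infty,\\ \|\Delta_\tau\Lambda^{-\delta}g\|_\infty\le C|\tau|^\delta\|g\|_\infty.\end{gathered}\tag{S8}$$

The first two bounds hold because $\Lambda^\delta$ maps Schwartz functions into $L^1$. The third follows from $\int\big||x+\tau|^{\delta-1}-|x|^{\delta-1}\big|\,\mathrm dx=C|\tau|^\delta$.

*High frequencies.* We show by induction on $j=1,\dots,m$ that, for every $\varepsilon>0$,

$$\|(1-P_\varepsilon)\Lambda^{\beta_j}g_j\|\le C_\varepsilon\|K\|.\tag{S9}$$

Set

$$f=g_j+\sum_{k<j}P_1\Lambda^{\beta_k-\beta_j}g_k+\sum_{k>j}\Lambda^{\beta_k-\beta_j}g_k.$$

Then $\Lambda^{\beta_j}f=K-\sum_{k<j}(1-P_1)\Lambda^{\beta_k}g_k$, which has norm at most $C\|K\|$ by the induction hypothesis.

By (S8) there is $\tau_0>0$ such that $|\Delta_\tau(f-g_j)|\le d/2$ for $|\tau|\le\tau_0$. Every nonzero value of $|\Delta_\tau g_j|$ is at least $d$, so $|\Delta_\tau g_j|\le2|\Delta_\tau f|$ for these $\tau$. Formula (S2) applies to $f$, since $\Delta_\tau f\in L^2$, and it gives

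$$\int_{|\tau|\le\tau_0}\|\Delta_\tau g_j\|^2|\tau|^{-1-2\beta_j}\,\mathrm d\tau\le C\|K\|^2.$$

By Plancherel's theorem the left side is at least $c_\varepsilon\int_{|\omega|\ge\varepsilon}|\omega|^{2\beta_j}|\hat g_j|^2\,\mathrm d\omega$. This proves (S9). As $\hat g_j$ is bounded, it also shows that $\Lambda^{\beta_j}g_j\in L^2$.

*All frequencies.* We now show $\|\Lambda^{\beta_j}g_j\|\le C\|K\|$ in the reverse order $j=m,\dots,1$. Put

$$v=\sum_{k<j}P_\varepsilon\Lambda^{\beta_k-\beta_j}g_k.$$

By (S8) we can fix $\varepsilon$ so that $\|v\|_\infty\le\eta$, with $\eta$ from Lemma 2. For $k>m$ we have $\Lambda^{\beta_k}g_k\ge0$. Dropping these terms gives

$$\Lambda^{\beta_j}(g_j+v)\le K-\sum_{j<k\le m}\Lambda^{\beta_k}g_k-\sum_{k<j}(1-P_\varepsilon)\Lambda^{\beta_k}g_k.$$

The right side has norm at most $C\|K\|$, by the induction hypothesis and (S9). Lemma 2 completes the step.

*Conclusion.* Subtracting the terms with $j\le m$ from $K$ shows that $\sum_{k>m}\Lambda^{\beta_k}g_k$ has norm at most $C\|K\|$. This is a sum of nonnegative functions, one for each state with $H_i\ge1/2$, so each of them obeys the same bound.

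For $j\le m$, the states grouped in $g_j$ have distinct positive amplitudes. Thus $|\Delta_\tau\mathbf 1_{E_i\cap I}|\le|\Delta_\tau g_j|/d$ for each of them, and (S2) gives $V_{H_i}(E_i\cap I)\le C\|K\|^2$. This proves (5).

The existence criterion follows from (5) and Theorem 1(a), because $V_H$ is finite on bounded sets when $H\ge1/2$. ∎

## S3. Long-time limits

Put $\xi_n=1+\|K_{[n,n+1]}\|^2$. This sequence is stationary and integrable. By Birkhoff's theorem its averages converge almost surely, and $\xi_n=o(n)$. In particular, Theorem 1 gives existence for all times.

By (S5), the oscillation of $B$ on $[n,n+1]$ has fourth moment at most $C\xi_n^2$, and $\sum_{n\le t}\xi_n^2=o(t^2)$. Unit-scale oscillations are therefore negligible on the scale $\sqrt t$, and we may work with integer times.

For $\rho\ge1$ split $K_I=S_I^\rho+F_I^\rho$, where the far part is

$$F_I^\rho(x)=-\int_IQ(y,x)\mathbf 1_{\{|x-y|>\rho\}}\,\mathrm dy.$$

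The short-range part $S_I^\rho$ is additive in $I$. By (S3) it vanishes at distance greater than $\rho$ from $I$. Since $\|F^\rho_{[n,n+1]}\|\le C$, bounded overlap of supports gives

$$\|S^\rho_{[m,n]}\|^2\le C_\rho\sum_{m\le k<n}\xi_k.\tag{S10}$$

**Covariances for $H_+>1/2$.** Here $|F_I^1|\le C\Lambda^{1/2-H_+}\mathbf 1_I$, so $\|F_I^1\|\le C|I|^{H_+}$. By (S10) the short-range part is negligible on the scale $t^{H_+}$.

For $u\in[0,1]$, the rescaled far part $t^{1/2-H_+}F^1_{[0,ut]}(tx)$ equals

$$-\int_0^ua_{ty}b_{\alpha_{ty}}\,(t|x-y|)^{\mathcal H_{ty}-H_+}\mathbf 1_{\{t|x-y|>1\}}\,|x-y|^{H_+-3/2}\,\mathrm dy.$$

The integrand is dominated by $C|x-y|^{H_+-3/2}$. By the ergodic theorem, any bounded stationary function of the protocol, evaluated at $ty$, converges weakly in $y$ to its mean.

Times with $\mathcal H\le H_+-\varepsilon$ contribute nothing in the limit. Times with $H_+-\varepsilon<\mathcal H<H_+$ contribute at most a constant times the probability of that event, which vanishes with $\varepsilon$. The pointwise limit is therefore

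$$\mathbb E[a_0\mathbf 1_{\{\mathcal H_0=H_+\}}]\,\Lambda^{1/2-H_+}\mathbf 1_{[0,u]}(x).$$

By dominated convergence the limit also holds in $L^2(\mathrm dx)$. It is the kernel of the FBM in part (a), so the covariances converge.

**Covariances for $H_+\le1/2$.** Now $Q\ge0$. Put $w_\rho(y)=\rho^{-\alpha_y}\mathbf 1_{\{\alpha_y>0\}}$, and let $\mathcal M$ be the Hardy–Littlewood maximal operator. The kernel $b_\alpha\max(|x|,\rho)^{-1-\alpha}$ is even and nonincreasing in $|x|$, and its mass is at most $C\rho^{-\alpha}$ uniformly in $\alpha\in(0,1/2)$. Hence

$$\int_{|x-y|>\rho}Q(y,x)|f(x)|\,\mathrm dx\le Cw_\rho(y)\,\mathcal Mf(y).$$

Duality and the $L^2$ bound for $\mathcal M$ give

$$\|F_I^\rho\|^2\le C\int_Iw_\rho(y)^2\,\mathrm dy.\tag{S11}$$

For $|x|\le n-L$, the function $|F^\rho_{[-n,n]}(x)|$ dominates the stationary function $\int_{\rho<|x-y|<L}Q(y,x)\,\mathrm dy$. Take expectations in (S11) with $I=[-n,n]$ and divide by $2n$. Letting $n\to\infty$ and then $L\to\infty$ gives

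$$\mathbb E\,F_{\mathbb R}^\rho(0)^2\le C\,\mathbb E\,w_\rho(0)^2.\tag{S12}$$

As $I\uparrow\mathbb R$, the short-range part is eventually constant on compact sets, and the far part converges monotonically. Thus $K_I$ converges locally in $L^2$ to $Y=S^\rho_{\mathbb R}+F^\rho_{\mathbb R}$, where $S^\rho_{\mathbb R}=\sum_nS^\rho_{[n,n+1]}$. The limit commutes with time shifts, so $Y$ is stationary. By (S10) and (S12), $\sigma^2<\infty$.

Next,

$$\|K_{[0,n]}-\mathbf 1_{[0,n]}Y\|\le\|S^\rho_{[0,n]}-\mathbf 1_{[0,n]}S^\rho_{\mathbb R}\|+\|F^\rho_{[0,n]}\|+\|\mathbf 1_{[0,n]}F^\rho_{\mathbb R}\|.$$

The first term involves only unit blocks within distance $\rho+1$ of $0$ or $n$, so it is $o(\sqrt n)$. By (S11), (S12) and the ergodic theorem, the other two are asymptotically at most $C(n\,\mathbb Ew_\rho(0)^2)^{1/2}$. Since $\mathbb Ew_\rho(0)^2\to0$ as $\rho\to\infty$, the left side is $o(\sqrt n)$.

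Finally, $t^{-1}\int_0^tY^2\to\sigma^2$ by ergodicity. Hence $t^{-1}\langle B(ut)B(u't)\rangle\to\sigma^2\min(u,u')$.

**Tightness.** Let $\theta=\max(H_+,1/2)$. The bounds above and $\xi_k\ge1$ give

$$\langle(B(n)-B(m))^4\rangle\le C\Big(\sum_{m\le k<n}\xi_k\Big)^{4\theta}.$$

Since $4\theta>1$, Theorem 10.2 of [20] applies. It states that such a bound, valid on all subintervals of a block, implies that the maximal displacement in the block exceeds $x$ with probability at most $Cx^{-4}(\sum\xi_k)^{4\theta}$.

Take blocks of length $\delta t$ and $x=\varepsilon t^\theta$. The sum of these probabilities has limit superior at most $C\varepsilon^{-4}\delta^{4\theta-1}$, where $C$ may depend on the protocol. This vanishes with $\delta$, which proves tightness. The processes are Gaussian, so parts (a) and (b) follow.

**The exponent.** Let $h<H_+$, with $h>1/2$ if $H_+>1/2$. For $x\in[2t,3t]$ and $t\ge1$, (S3) gives

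$$|K_{[0,t]}(x)|\ge c\,t^{h-3/2}\int_0^t|b_{\alpha_y}|\mathbf 1_{\{\mathcal H_y>h\}}\,\mathrm dy-C\,\mathbf 1_{\{H_+>1/2\}}.\tag{S13}$$

The last term accounts for the contributions of the opposite sign. By the ergodic theorem, $\|K_{[0,t]}\|\ge ct^h$ for large $t$, except possibly when $H_+=1/2$ is attained with positive probability.

In that exceptional case, $K_{[0,1]}$ is integrable with $\mathbb E\|K_{[0,1]}\|_1<\infty$. Its integral is $\hat K_{[0,1]}(0+)$. Stationarity then gives

$$\mathbb E\int_0^1Y=\mathbb E\int K_{[0,1]}=\mathbb E[a_0\mathbf 1_{\{\mathcal H_0=1/2\}}]>0.$$

So $\sigma>0$, and the exponent is $1$.

The matching upper bounds come from (a) and (b), except when $H_+<1/2$ and $\sigma=0$. Then $K_{\mathbb R}=Y=0$, and Lemma 1(ii) gives $\|K_{[0,t]}\|\le Ct^{H_+}$ for $t\ge1$. This proves (c).

**Finitely many states.** Choose a state $i$ with probability $p_i\in(0,1)$. The case $H_i=1/2$ was just treated. If $H_i<1/2$, then Theorem 2, the ergodic theorem and Fatou's lemma give

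$$\sigma^2\ge c\int_0^\infty\mathbb P(0\in E_i,\ \tau\notin E_i)\,\tau^{2H_i-2}\,\mathrm d\tau.$$

By ergodicity, the probability in the integrand has time average $p_i(1-p_i)>0$. The integral is therefore positive, which proves (d). ∎

**Derivation of (7).** For two states,

$$Y=\big(a_1\Lambda^{1/2-H_1}-a_2\Lambda^{1/2-H_2}\big)\mathbf 1_{E_1}.$$

The process $\mathbf 1_{E_1}$ has covariance $p_1p_2\mathrm e^{-\kappa|\tau|}$. The integrals (S1) converge in mean square and act as multipliers on its spectral representation. Hence

$$\sigma^2=\frac{p_1p_2}{\pi}\int\big(a_1|\omega|^{1/2-H_1}-a_2|\omega|^{1/2-H_2}\big)^2\frac{\kappa\,\mathrm d\omega}{\kappa^2+\omega^2}.$$

Expanding the square and using $\frac1\pi\int|\omega|^s\frac{\kappa\,\mathrm d\omega}{\kappa^2+\omega^2}=\kappa^s/\cos(\pi s/2)$ for $0<s<1$ gives (7).

## S4. Compensating diffusivity

**Proof of Theorem 4.** Let $p$ be the period and $\delta=1/2-H_+>0$. On the circle of length $p$, consider the jump rates

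$$Q_\varepsilon(y,x)=b_{\alpha_y}\sum_{n\in\mathbb Z}\max(|x-y+np|,\varepsilon)^{-1-\alpha_y},\qquad0<\varepsilon<1.$$

They are continuous and bounded below by a positive constant independent of $\varepsilon$. By Doeblin's theorem the jump process has a continuous positive invariant density $a^\varepsilon$, which we normalise to have mean $1$. Its balance equation can be written as

$$\int(a^\varepsilon_y-a^\varepsilon_x)Q_\varepsilon(y,x)\,\mathrm dy=a_x^\varepsilon U_\varepsilon(x),\qquad U_\varepsilon(x)=\int\big(Q_\varepsilon(x,y)-Q_\varepsilon(y,x)\big)\mathrm dy.\tag{S14}$$

Unfold the last integral to $\mathbb R$. Since $\alpha$ is Lipschitz and $\max\alpha<1/2$, its integrand is $O(|x-y|^{-1/2})$ near the diagonal and $O(|x-y|^{-1-\delta})$ far from it. Thus $|U_\varepsilon|\le U$ uniformly in $\varepsilon$.

At a point where $a^\varepsilon$ attains its minimum $m$, (S14) gives $cp(1-m)\le Um$. So $m$ is bounded away from zero.

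Let $M$ be the maximum, and suppose $M>2$. The set $\{a^\varepsilon>M/2\}$ has measure at most $2p/M$. At a maximum point, (S14) and monotonicity of the kernel give

$$cM\int_{p/M}^{p/2}\max(z,\varepsilon)^{-1-\delta}\,\mathrm dz\le UM.$$

The integral tends to infinity as $M\to\infty$ and $\varepsilon\to0$. So $M$ is bounded uniformly for small $\varepsilon$.

Along a subsequence, $a^\varepsilon$ therefore converges weak-$*$ in $L^\infty$ to a periodic function $a$ lying between two positive constants. For $\varphi\in C_c^\infty(\mathbb R)$, the balance equation says

$$\int_{\mathbb R}a^\varepsilon_y\left[b_{\alpha_y}\int_{\mathbb R}\frac{\varphi(y)-\varphi(x)}{\max(|x-y|,\varepsilon)^{1+\alpha_y}}\,\mathrm dx\right]\mathrm dy=0.$$

The bracket converges in $L^1(\mathrm dy)$ to $\Lambda^{\alpha_y}\varphi(y)$, so $a$ satisfies (8).

Set $\mathcal D_y=a_y^2\gamma_{\mathcal H_y}^2/(2\pi)$. Then $K_{\mathbb R}=0$, and Lemma 1(ii) gives existence and the bound $Ct^{2H_+}$. Estimate (S13) gives the lower bound $ct^{2h}$ for every $h<H_+$ and large $t$, so the exponent is $2H_+$. ∎
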